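# Rigid strongly almost free modules from a trivial dual

Claude

*Autonomous unpublished manuscript*

## §1 Introduction

Corner [2] showed in 1963 that each countable ring with reduced torsion-free additive group is the endomorphism ring of a countable abelian group. When the additive group of the ring is free, one may ask for a realizing group that is itself nearly free.

Let $\kappa$ be regular and uncountable. A module of cardinality $\kappa$ is *strongly $\kappa$-free* if it is the union of a continuous chain of free submodules $M_\nu$ $(\nu<\kappa)$ of cardinality $<\kappa$, such that $M_\rho/M_\nu$ is free whenever $\nu$ is a successor ordinal and $\nu<\rho$.

Dugas and Göbel [4] realized rings on such modules in the constructible universe. Some extra hypothesis is needed, since under Martin's axiom all $\aleph_2$-free groups of cardinality $<2^{\aleph_0}$ are separable [8]. The $\aleph_n$-free realizations obtained in ZFC in [6] have larger cardinalities. Göbel and Shelah [7] proved that the single equation $2^\mu=\mu^+$ carries a realization from a regular cardinal $\mu$ to its successor. We give a short proof of their theorem, in a somewhat stronger form.

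Throughout, $R$ is a nonzero countable commutative ring and $M^*=\operatorname{Hom}_R(M,R)$. An $R$-algebra $A\ne0$ is called *free* if it is free as an $R$-module. Scalars and maps act on the left. For an $A$-module $G$, the equation $\operatorname{End}_RG=A$ means that each $R$-endomorphism is multiplication by a unique element of $A$.

**Main Theorem:** *Let $\mu$ be regular and uncountable, with $\lambda=\mu^+=2^\mu$. Suppose that some strongly $\mu$-free $R$-module $H$ of cardinality $\mu$ satisfies $H^*=0$ or $|\operatorname{End}_RH|<\mu$. Then for every free $R$-algebra $A$ with $|A|\le\mu$ there is a strongly $\lambda$-free $A$-module $G$ of cardinality $\lambda$ with $\operatorname{End}_RG=A$ and $G^*=0$.*

A strongly almost free $A$-module is also strongly almost free over $R$. So this contains Theorems 5.1, 6.1 and 6.1\* of [7]. The algebra $A$ need not be related to $H$.

From [7] we keep the ladders at ordinals of cofinality $\omega$, the almost disjoint sets, and the choice between two extensions by the weak diamond. The proof becomes simpler for two reasons.

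First, the two extensions differ in just one relation, $h=0$ or $h=g$, and we compare them modulo $Ag$. There they become the *same free module*. The Step-Lemma is then the subtraction of two homomorphisms into that module, and it needs only $H^*=0$. One construction therefore replaces the two in [7], and the pushout calculations disappear.

Second, all candidates for $G$ are written down at once by generators and relations, and one elimination of generators shows that all are strongly $\lambda$-free. No recursion has to preserve freeness while it kills endomorphisms. We need neither the freeness types of [7] nor its representation of $H$ by rank one factors.

The recent preprint of Asgharzadeh, Golshani and Shelah [1] is also close in method. It attaches fixed extensions of free modules along ladders, applies the weak diamond, and tests endomorphisms on elements $x+ay$, as we do. Its Theorem 1.1 uses ladders from a tree of size $<\lambda$ and does not assert strong $\lambda$-freeness. Reordering relations to prove freeness is a standard device of Shelah; see [5, Chapter VII].

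The Main Theorem is proved in §§2–5. The cardinals $\aleph_n$ are treated at the end of §5, and §6 is a supplement on $\aleph_{\omega+n}$.

## §2 Representation of strongly $\mu$-free modules

We first reduce to the case $H^*=0$.

**Lemma 2.1:** *If $M$ is strongly $\kappa$-free of cardinality $\kappa$ and $|\operatorname{End}_RM|<\kappa$, then $M^*=0$.*

**Proof.** Suppose $\theta\in M^*$ and $r=\theta(x)\ne0$. For $y\in M$, the endomorphism $z\mapsto\theta(z)y$ sends $x$ to $ry$. Hence $|rM|<\kappa$, and $rM\subseteq M_\nu$ for some successor $\nu$. For large $\rho$, the element $r$ then annihilates the nonzero free module $M_\rho/M_\nu$, which is impossible. ∎

Let $\mu$ be an infinite regular cardinal. Call a subset of $\mu\times\omega$ *small* if it lies in $(\beta\times\omega)\cup(\mu\times m)$ for some $\beta<\mu$ and $m<\omega$. Finite sets are small, and so are finite unions of small sets.

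**Definition 2.2:** *A $\mu$-test is a free $R$-module $F$ of rank $\le\mu$, with elements $h$ and $k_j$ $(j\in J\subseteq\mu\times\omega)$, such that:*

(T1) *for each small $I\subseteq J$, the family $h,\ k_j$ $(j\in I)$ extends to a basis of $F$;*

(T2) *a homomorphism from $F$ to a free $R$-module is zero if it vanishes on all $k_j$.*

**Lemma 2.3:** *If $\mu$ is uncountable and $H$ is strongly $\mu$-free of cardinality $\mu$ with $H^*=0$, then there is a $\mu$-test.*

**Proof.** Let $(M_\nu)$ witness strong freeness. Take $h$ from a basis of some nonzero $M_\nu$ with $\nu$ a successor. Then $M_\rho/Rh$ is free for all $\rho\ge\nu$, so $H/Rh$ is flat.

Enumerate $H$ in type $\mu$ and build a continuous chain $(H_\alpha)_{\alpha<\mu}$ with $H_0=Rh$. At step $\alpha$, let $H_{\alpha+1}/H_\alpha$ be a countable pure submodule of $H/H_\alpha$ containing the coset of the $\alpha$-th element. This is possible because $R$ is countable. Flatness passes to pure submodules, to quotients by them, and to direct limits. So all $H/H_\alpha$ and $H_{\alpha+1}/H_\alpha$ are flat. The chains $(H_\alpha)$ and $(M_\alpha)$ agree on a club, so $H_\beta/Rh$ is free for unboundedly many $\beta$.

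By Lazard's theorem [12], a countably presented flat module is the direct limit of a sequence $V_0\xrightarrow{t_0}V_1\xrightarrow{t_1}\cdots$ of finitely generated free modules. The kernel of the map from $\bigoplus V_n$ onto the limit has the basis $e-t_n(e)$, where $n<\omega$ and $e$ runs through a basis of $V_n$. Those with $n<m$, together with bases of the $V_n$ for $n\ge m$, form a basis of $\bigoplus V_n$.

Thus there is an epimorphism $U_\alpha\to H_{\alpha+1}/H_\alpha$, with $U_\alpha$ free of countable rank, whose kernel has a basis $k'_{\alpha n}$ $(n\in J_\alpha\subseteq\omega)$ each finite part of which extends to a basis of $U_\alpha$. Lift this map to $U_\alpha\to H_{\alpha+1}$, and put
$$F^\beta=Rh\oplus\bigoplus_{\alpha<\beta}U_\alpha,\qquad F=F^\mu,\qquad J=\{(\alpha,n):n\in J_\alpha\}.$$
By induction, the resulting map $p:F\to H$ sends $F^\beta$ onto $H_\beta$. We can therefore choose $k_{\alpha n}\in k'_{\alpha n}+F^\alpha$ with $p(k_{\alpha n})=0$. Again by induction, the $k_{\alpha n}$ with $\alpha<\beta$ form a basis of $F^\beta\cap\ker p$. In particular $F/\langle k_j:j\in J\rangle\cong H$, and $H^*=0$ gives (T2).

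For (T1), let $I\subseteq(\beta\times\omega)\cup(\mu\times m)$, with $\beta$ so chosen that $H_\beta/Rh$ is free. Then $h$ and the $k_{\alpha n}$ with $\alpha<\beta$ extend to a basis of $F^\beta$. For each $\alpha\ge\beta$, the $k_{\alpha n}$ with $n<m$ extend to a basis of $F^{\alpha+1}$ modulo $F^\alpha$. Together these form a basis of $F$. ∎

## §3 A Freeness-Proposition and a Step-Lemma

Fix an infinite regular $\mu$, a $\mu$-test, and a free $R$-algebra $A$ with $|A|\le\mu$. Put $\lambda=\mu^+$ and $E=\{\delta<\lambda:\operatorname{cf}\delta=\omega\}$. From now on $\langle\cdots\rangle$ denotes the span over $A$. Take a set of *letters*
$$B=\{x_{\xi,\nu}:\xi<\lambda,\ \nu<\mu\},\qquad B_\rho=\{x_{\xi,\nu}\in B:\xi<\rho\}.$$

For $\delta\in E$ choose a strictly increasing sequence $(\delta_n)_{n<\omega}$ cofinal in $\delta$. Choose also injections $f_\delta:\mu\to\mu$ whose ranges meet pairwise in fewer than $\mu$ points; these exist for every regular $\mu$ [11, II.1.2]. Define the injection
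$$\ell_\delta:J\to B_\delta,\qquad \ell_\delta(\alpha,n)=x_{\delta_n,\,f_\delta(\alpha)}.$$

Let $F_\delta$ be a copy of $A\otimes_RF$, and write $z^\delta$ for $1\otimes z\in F_\delta$. Form the free $A$-modules
$$P=\langle B\rangle\oplus\bigoplus_{\delta\in E}F_\delta,\qquad P_\rho=\langle B_\rho\rangle\oplus\bigoplus_{\delta\in E\cap\rho}F_\delta .$$
Given arbitrary elements $g_\delta\in\langle B_\delta\rangle$, let $G$ be the quotient of $P$ by the relations
$$k_j^\delta=\ell_\delta(j)\quad(j\in J),\qquad h^\delta=g_\delta\qquad\qquad(\delta\in E).$$

Let $L_\delta\subseteq B_\delta$ be the set of letters occurring in the relations at $\delta$. Say that $Y\subseteq B$ is *small at $\delta$* if $\ell_\delta^{-1}(Y)$ is small. We use two properties of the ladders.

(L1) *$B_\gamma$ is small at every $\delta\in E$ above $\gamma$.*

(L2) *Each $D\subseteq E$ with $|D|<\lambda$ has a well-ordering $\prec$ such that $\bigcup_{\delta'\prec\delta}L_{\delta'}$ is small at $\delta$, for all $\delta\in D$.*

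Property (L1) holds because only finitely many $\delta_n$ lie below $\gamma$. For (L2), take any well-ordering of type $\le\mu$. If $\delta'\ne\delta$, then $\ell_\delta(\alpha,n)\in L_{\delta'}$ can happen for fewer than $\mu$ values of $\alpha$. Since $\delta$ has fewer than $\mu$ predecessors and $\mu$ is regular, all these values are bounded in $\mu$.

Call a pair $(Y,D)$, with $Y\subseteq B$ and $D\subseteq E$, *closed* if $L_\delta\subseteq Y$ for all $\delta\in D$. Let $G(Y,D)$ be the submodule of $G$ generated by $Y$ and the $F_\delta$ with $\delta\in D$. By (T1), the elements $h^\delta,k_j^\delta$ are independent over $A$. So a nontrivial combination of the relators at $\delta$ has a nonzero component in $F_\delta$. It follows that, for a closed pair, $G(Y,D)$ is presented by its generators and the relations at the members of $D$. In particular, $B$ remains independent in $G$.

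**The Freeness-Proposition 3.1:** *Let $(Y,D)\subseteq(Y',D')$ be closed pairs with $|D'|<\lambda$. If $Y$ is small at every $\delta\in D'\setminus D$, then $G(Y',D')/G(Y,D)$ is a free $A$-module.*

**Proof.** Adjoining letters without new relations adds a free summand. Now consider a closed pair $(Z,C)$ and $\delta\notin C$, with $g_\delta\in\langle Z\rangle$ and $I=\ell_\delta^{-1}(Z)$ small. Adjoin $\delta$ and $L_\delta$. Each new letter is $\ell_\delta(j)$ for some $j\notin I$. It occurs in just one relation, $k_j^\delta=\ell_\delta(j)$, and may be deleted together with that relation. Hence
$$G(Z\cup L_\delta,\,C\cup\{\delta\})\,/\,G(Z,C)\;\cong\;F_\delta/\langle h^\delta,\ k_j^\delta:j\in I\rangle,$$
which is free by (T1).

Start from $(Y,D)$ and run through $D'\setminus D$ in the order given by (L2), taking unions at limits. At $\delta$, first adjoin the finitely many letters of $g_\delta$. The letters now present form a set that is small at $\delta$, so the step above applies. At the end, adjoin the remaining letters of $Y'$. We obtain a continuous chain with free factors from $G(Y,D)$ to $G(Y',D')$. ∎

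Put $G_\rho=G(B_\rho,E\cap\rho)$, the image of $P_\rho$, and let
$$T=\{x+ay:\ x,y\in B,\ x\ne y,\ a\in A\}.$$

**Corollary 3.2:** *The chain $(G_\rho)_{\rho<\lambda}$ shows that $G$ is a strongly $\lambda$-free $A$-module of cardinality $\lambda$. Moreover, $G_\rho/Ag$ is free for every $g\in T\cap\langle B_\rho\rangle$.*

**Proof.** The chain is continuous, $|G_\rho|<\lambda=|B|$, and $G_0=0$. By (L1) and (3.1), $G_\rho/G_\gamma$ is free whenever $\gamma<\rho$ and $\gamma\notin E$. For the last assertion let $Y$ be the finite set of letters of $g$. Then $\langle Y\rangle/Ag$ is free, and so is $G_\rho/\langle Y\rangle$, by (3.1) applied to $(Y,\emptyset)$. ∎

Suppose now that $\delta\in E$, $g\in T\cap\langle B_\delta\rangle$ and $g_\delta\in\{0,g\}$. Put
$$Q=G_{\delta+1}/Ag .$$
This module is free over $A$, and hence over $R$. In both cases the relation $h^\delta=g_\delta$ becomes $h^\delta=0$ in $Q$. Thus **$Q$, as a quotient of $P_{\delta+1}$, does not depend on whether $g_\delta$ is $0$ or $g$.**

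**The Step-Lemma 3.3:** *In this situation, let $\varphi\in\operatorname{End}_RG$ map $B_\delta\cup\{g\}$ into $G_\delta$. Consider the following equations for an $R$-homomorphism $\theta:F\to Q$:*
$$\theta(h)=0,\qquad \theta(k_j)=\varphi(\ell_\delta(j))+Ag\quad(j\in J).\tag{$*$}$$

(a) *If $g_\delta=0$, then $(*)$ has a solution.*

(b) *If $g_\delta=g$ and $(*)$ has a solution, then $\varphi(g)\in Ag$.*

**Proof.** Choose $\rho>\delta+1$ with $\varphi(G_{\delta+1})\subseteq G_\rho$. Since $G_{\delta+1}$ is a summand of $G_\rho$, the canonical map $G_{\delta+1}\to Q$ extends to $\pi:G_\rho\to Q$. The homomorphism $\theta'(z)=\pi\varphi(z^\delta)$ satisfies the equations for the $k_j$, and $\theta'(h)=\varphi(g_\delta)+Ag$. This proves (a).

If $\theta$ solves $(*)$, then $\theta'-\theta$ vanishes on all $k_j$. It is zero by (T2), so $\theta'(h)=0$. This proves (b). ∎

## §4 The prediction principle

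Let $Z$ be a set of size $\lambda$, written as the union of a continuous chain of subsets $Z_\xi$ $(\xi<\lambda)$ of smaller size. For $E'\subseteq\lambda$, the weak diamond $\Phi_\lambda(E')$ is the following statement. Given colourings $c_\delta:\mathcal P(Z_\delta)\to2$ $(\delta\in E')$, there is $\epsilon:E'\to2$ such that, for every $W\subseteq Z$, the set
$$\{\delta\in E':c_\delta(W\cap Z_\delta)=\epsilon(\delta)\}$$
is stationary. The statement does not depend on the choice of $Z$ and the chain, and it follows from $\diamondsuit_\lambda(E')$.

**Proposition 4.1:** *If $\mu$ is regular and $\lambda=\mu^+=2^\mu$, then $E$ is the disjoint union of $\lambda$ sets, each satisfying $\Phi_\lambda$.*

**Proof.** Shelah [14] proved that $2^\mu=\mu^+$ implies $\diamondsuit_{\mu^+}(E')$ for every stationary $E'\subseteq\{\delta<\mu^+:\operatorname{cf}\delta\ne\operatorname{cf}\mu\}$. For uncountable $\mu$ we may therefore take any partition of $E$ into $\lambda$ stationary sets.

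For $\mu=\aleph_0$, Devlin and Shelah [3] proved $\Phi_{\aleph_1}(E)$ from $2^{\aleph_0}<2^{\aleph_1}$. Any set satisfying $\Phi_{\aleph_1}$ splits into $\aleph_1$ such sets [5, VI.1]. ∎

When $\mu^{\aleph_0}=\mu$, for instance for uncountable regular $\mu$ under G.C.H., the older theorem of Gregory [9] can be used in place of [14].

## §5 Endo-rigid modules with trivial dual

**Theorem 5.1:** *Let $\mu$ be an infinite regular cardinal with $\lambda=\mu^+=2^\mu$, and suppose that a $\mu$-test exists. Then every free $R$-algebra $A$ with $|A|\le\mu$ is $\operatorname{End}_RG$ for some strongly $\lambda$-free $A$-module $G$ of cardinality $\lambda$.*

**Proof.** Since $|T|=\lambda$, we can index the partition in (4.1) as $E=\bigcup_{g\in T}E_g$. For $\epsilon:E\to2$, let $G^\epsilon$ be the module of §3 defined by
$$g_\delta=\begin{cases}g&\text{if }\delta\in E_g,\ g\in\langle B_\delta\rangle\text{ and }\epsilon(\delta)=1,\\ 0&\text{otherwise.}\end{cases}$$
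Every $G^\epsilon$ is strongly $\lambda$-free by (3.2). It remains to choose $\epsilon$.

Let $\delta\in E_g$ and $g\in\langle B_\delta\rangle$. We saw that the quotient $Q=G^\epsilon_{\delta+1}/Ag$ of $P_{\delta+1}$ is determined by $\epsilon{\restriction}\delta$. Given also a function $\psi:B_\delta\to P_\delta$, assign the colour $1$ to the pair $(\epsilon{\restriction}\delta,\psi)$ if some $R$-homomorphism $F\to Q$ sends $h$ to $0$ and each $k_j$ to the image of $\psi(\ell_\delta(j))$. Otherwise assign the colour $0$.

We regard such pairs, through their graphs, as subsets of
$$Z_\delta=((E\cap\delta)\times2)\sqcup(B_\delta\times P_\delta).$$
Wherever no colour has been specified, we use $0$. Apply $\Phi_\lambda(E_g)$ for each $g$, let $\epsilon$ be the union of the resulting functions, and put $G=G^\epsilon$.

Take $\varphi\in\operatorname{End}_RG$ and $g\in T$. Choose $\psi:B\to P$ so that $\psi(x)$ represents $\varphi(x)$ for each letter $x$. For club many $\delta$ we have $\psi(B_\delta)\subseteq P_\delta$, $g\in\langle B_\delta\rangle$ and $\varphi(g)\in G_\delta$. Hence for one such $\delta\in E_g$, the value $\epsilon(\delta)$ is the colour of $(\epsilon{\restriction}\delta,\psi{\restriction}B_\delta)$. In other words,
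$$\epsilon(\delta)=1\iff(*)\text{ has a solution.}$$
Now (3.3)(a) rules out $\epsilon(\delta)=0$, and (3.3)(b) gives
$$\varphi(g)\in Ag\qquad\text{for all }g\in T.$$

The rest is linear algebra. For each letter $x$ write $\varphi(x)=a_xx$. For distinct letters $x,y$ and $b\in A$, write $\varphi(x+by)=c(x+by)$. Then
$$\varphi(by)=(c-a_x)x+cby.$$
The same computation with a third letter in place of $x$ shows that $x$ does not occur in $\varphi(by)$. So $c=a_x$ and $\varphi(by)=a_xby$. Taking $b=1$, we see that all $a_x$ equal one element $a$. Thus $\varphi-a$ vanishes on $\langle B\rangle$.

Finally, for $\delta\in E$ and $b\in A$, the $R$-homomorphism $z\mapsto(\varphi-a)(bz^\delta)$ maps $F$ into some free module $G_\rho$ and vanishes on all $k_j$. It is zero by (T2). Hence $\varphi=a$, and $a$ is unique because $Ax\cong A$. ∎

**Proof of the Main Theorem.** By (2.1) we have $H^*=0$, so (2.3) provides a $\mu$-test and (5.1) provides $G$. Since $|A|<\lambda$, (2.1) also gives $G^*=0$. ∎

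To start an induction on cardinals we impose the standing hypothesis of [7]:

(S) *There is a multiplicatively closed set $S$ of regular elements of $R$ with $\bigcap_{s\in S}sR=0$.*

**Corollary 5.2:** *Assume* (S), *$n\ge1$, and $2^{\aleph_i}=\aleph_{i+1}$ for all $i<n$. For every free $R$-algebra $A$ with $|A|<\aleph_n$ there is a strongly $\aleph_n$-free $A$-module $G$ of cardinality $\aleph_n$ with $\operatorname{End}_RG=A$ and $G^*=0$.*

**Proof.** By (5.1), (2.1) and the Main Theorem, it suffices to find an $\aleph_0$-test. Let $F$ have the basis $h,e_0,e_1,\dots$, let $J$ be the diagonal of $\omega\times\omega$, and put
$$k_{ii}=e_i-s_ie_{i+1}-c_ih,$$
with $s_i\in S$ and $c_i\in\{0,1\}$ to be chosen. Small subsets of $J$ are finite, so (T1) holds.

List the nonzero pairs in $R^2$ as $(a_i,r_i)$, and write $p_i=s_0\cdots s_{i-1}$. Recursively choose $c_i$ so that
$$d_i=a_i-r_i\sum_{t\le i}c_tp_t\ne0.$$
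This is possible because $a_i\neq0$ or $r_ip_i\ne0$. Then choose $s_i$ with $d_i\notin s_iR$.

Let $\theta\in F^*$ vanish on all $k_{ii}$. If $(\theta e_0,\theta h)=(a_i,r_i)$, then $d_i=p_{i+1}\theta(e_{i+1})\in s_iR$, a contradiction. So $\theta e_0=\theta h=0$, and $\theta=0$ because the $s_i$ are regular. This gives (T2). ∎

## §6 Almost free modules of cardinality $>\aleph_\omega$

The realization at $\aleph_{\omega+1}$ sketched in [7, §7] follows by changing the ladders; we do not keep track of freeness types. The use of pointwise increasing sequences of functions for this purpose comes from Magidor and Shelah [13].

**Theorem 6.1** (G.C.H.)**:** *Assume* (S) *and $1\le n<\omega$. The conclusion of (5.2) holds with $\aleph_{\omega+n}$ in place of $\aleph_n$.*

By the Main Theorem we need only treat $\lambda=\aleph_{\omega+1}$. Fix an $\aleph_1$-test, which exists by (5.2) and (2.3). Put
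$$E=\{\delta<\lambda:\operatorname{cf}\delta=\omega_1\},\qquad B=\{x_{\xi,\nu}:\xi<\lambda,\ \nu<\aleph_\omega\}.$$
The partition in (4.1) exists for this $E$ by the theorem quoted from [14].

Write $<^*$ for domination at all but finitely many arguments. Any $\aleph_\omega$ members of $\prod_n\aleph_{n+1}$ have a $<^*$-bound in that product. So there is a $<^*$-increasing sequence $(f_\xi)_{\xi<\lambda}$ with $\aleph_n\le f_\xi(n)<\aleph_{n+1}$. For $\delta\in E$ choose a strictly increasing cofinal sequence $(\delta_\alpha)_{\alpha<\omega_1}$ in $\delta$, and set
$$\ell_\delta(\alpha,n)=x_{\delta_\alpha,\,f_\delta(n)}.$$
These maps are injective and satisfy (L1). Once (L2) is checked, the proofs of (3.1)–(3.3) and (5.1) apply unchanged. We begin with a known fact from pcf theory.

**Lemma 6.2:** *If $\rho<\lambda$ has cofinality $\kappa\ge\aleph_2$, then there are an increasing cofinal sequence $(\xi_i)_{i<\kappa}$ in $\rho$ and $m<\omega$ such that $f_{\xi_i}(n)$ increases strictly with $i$ for each $n\ge m$.*

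**Proof.** Write $\kappa=\aleph_{k+1}$. Since $\kappa>2^{\aleph_0}$, the sequence $(f_\xi)_{\xi<\rho}$ has an exact upper bound $e$ [10, Lemma 24.10]. This means that $f_\xi<^*e$ for all $\xi<\rho$, and that each $u<^*e$ satisfies $u<^*f_\xi$ for some $\xi<\rho$. We may assume that $e$ has no zero values.

Suppose $\operatorname{cf}e(n)<\kappa$ on an infinite set $U$. Choose cofinal sets $C_n\subseteq e(n)$ of size $\le\aleph_k$ for $n\in U$. Each $f_\xi{\restriction}U$ with $\xi<\rho$ is eventually bounded by a member of $\prod_{n\in U}C_n$. This product has size at most $\aleph_k^{\aleph_0}<\kappa$, so one member eventually bounds them all. That contradicts exactness. Hence $\operatorname{cf}e(n)\ge\kappa$ for almost all $n$.

We can now choose an increasing cofinal sequence $(\xi_i)_{i<\kappa}$ recursively so that, for all $n$ from some $m_i$ on,
$$\sup\{f_{\xi_{i'}}(n):i'<i,\ f_{\xi_{i'}}(n)<e(n)\}<f_{\xi_i}(n)<e(n).$$
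Pass to a cofinal subsequence on which $m_i$ is constant. ∎

A *tail* of $\delta$ is a set $\ell_\delta(J\setminus I)$ with $I$ small.

**Lemma 6.3:** *For every $\rho<\lambda$, the members of $E\cap\rho$ have pairwise disjoint tails.*

**Proof.** We use induction on $\rho$. If $\rho=\delta+1$ with $\delta\in E$, shrink the tail of each earlier $\delta'$ so that $f_{\delta'}(n)<f_\delta(n)$ on it.

For a limit $\rho$, take an increasing cofinal sequence $(\xi_i)_{i<\operatorname{cf}\rho}$, chosen by (6.2) if $\operatorname{cf}\rho\ge\aleph_2$. Put $\delta\in E\cap\rho$ into the $i$-th block, where $i$ is least with $\delta\le\xi_i$. By induction, choose disjoint tails within each block. Shrink them so that $f_\delta(n)\le f_{\xi_i}(n)$ on the tail of each $\delta$ in block $i$.

It remains to separate such a $\delta$ from the earlier blocks. Let $\gamma=\sup_{i'<i}\xi_{i'}$. If $\gamma<\delta$, remove $B_\gamma$ from the tail of $\delta$; all earlier tails lie in $B_\gamma$.

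If $\gamma=\delta$, then $\operatorname{cf}i=\omega_1$, so $\operatorname{cf}\rho\ge\aleph_2$. There is $m'\ge m$ such that, for cofinally many $i'<i$, we have $f_{\xi_{i'}}(n)<f_\delta(n)$ for all $n\ge m'$. By (6.2) this then holds for all $i'<i$. Restrict the tail of $\delta$ to $n\ge m'$. Its letters now differ in the second index from those of all tails in earlier blocks. ∎

**Proof of (6.1).** We verify (L2). Let $D\subseteq E$ have size $<\lambda$, and fix pairwise disjoint tails for its members. Each $L_{\delta'}$ has size $\le\aleph_1$, so it meets at most $\aleph_1$ of these tails.

Call $C\subseteq D$ *saturated* if it contains each $\delta\in D$ whose tail meets $L_{\delta'}$ for some $\delta'\in C$. Then $D$ is the union of a continuous chain of saturated sets which starts at $\emptyset$ and gains at most $\aleph_1$ elements at each step. Order $D$ along this chain, giving each increment order type $\le\omega_1$.

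Fix $\delta\in D$. If $\delta'$ belongs to an earlier increment, then $L_{\delta'}$ misses the tail of $\delta$. There are only countably many other predecessors $\delta'$. For each of them, $\ell_\delta(\alpha,n)\in L_{\delta'}$ can happen for only countably many $\alpha$, because increasing $\omega_1$-sequences with different suprema have countable intersection. Hence $\bigcup_{\delta'\prec\delta}L_{\delta'}$ is small at $\delta$. ∎
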